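\documentclass[a4paper,10pt,reqno]{amsart}

\title[De Bruijn graphs in butterflies]{De Bruijn graphs in butterflies and a sharp iterated logarithmic bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{question}[equation]{Question}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tw}{tw}
\newcommand{\BF}{\mathrm{BF}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{abstract}
The dilation of a graph embedding measures how far it stretches edges. We determine, up to constants, the least dilation with which the $N$-vertex de Bruijn and shuffle-exchange graphs embed in a butterfly. It is $\log^*N$, and it is achieved in a butterfly with at most $N^{1+\eps}$ vertices.

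We also show that the lower bound of Bhatt, Chung, Hong, Leighton, Obreni\'c, Rosenberg and Schwabe for embeddings of planar graphs in butterflies holds without loss for de Bruijn hosts of any size. In particular, the optimal dilation in a de Bruijn graph has order $\log N$ for the square mesh and $\log\log N$ for the X-tree.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Embeddings are the most direct way to compare two networks: a map which sends neighbours to nearby vertices lets the target run any algorithm written for the domain. The two classical bounded degree substitutes for the hypercube, the butterfly and the de Bruijn graph, are especially close, both being finite models of the lamplighter group \cite{GLN}. However, the vertices of a butterfly are arranged in levels, while those of a de Bruijn graph are not. This difference has left two basic comparisons unresolved. How well does a de Bruijn graph embed in a butterfly? And do the graphs known to embed badly in butterflies, such as the square mesh, embed equally badly in de Bruijn graphs?

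We give sharp answers to both questions. After recalling definitions and earlier work in \S\ref{ssec:background}, we treat the first in \S\ref{ssec:intro-main} and the second in \S\ref{ssec:intro-planar}.

\subsection{Background}\label{ssec:background}

\subsubsection{Embeddings and networks}

\begin{definition}
Let $G,H$ be finite connected graphs and $f:VG\to VH$ a map. Its \textbf{dilation} is the maximum of $d_H(f(x),f(y))$ over edges $xy$ of $G$, and its \textbf{load} is the largest size of a fibre. An \textbf{embedding} is a map of load one. We call $H$ the \textbf{host}.
\end{definition}

Families of maps of bounded dilation and load are the finite counterparts of the regular maps of \cite{BST}.

The \textbf{de Bruijn graph} $B_n$ has vertex set $\{0,1\}^n$, and for each word of length $n+1$ it has an edge directed from the prefix to the suffix of length $n$. Directions are ignored when measuring distances. The \textbf{butterfly} $\BF_d$ has vertices $(l,y)$, where $l\in\{0,\ldots,d\}$ is the \textbf{level} and $y\in\{0,1\}^d$. The vertices $(l-1,y)$ and $(l,y')$ are adjacent when $y,y'$ agree outside coordinate $l$.

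The usual variants make no difference to our results. The shuffle-exchange graph and $B_n$ embed in each other with dilation two, and butterflies, wrapped butterflies and cube-connected cycles embed in one another with bounded dilation in hosts of comparable size; see \cite[Chapter 3]{Leighton} for these networks. Logarithms are in base two, and $\log^*N$ is the number of times one must apply $\log$ to $N$ to reach a number at most $1$.

\subsubsection{Earlier work}
Annexstein, Baumslag and Rosenberg \cite{ABR} described the de Bruijn graph as a coset graph of the group underlying the wrapped butterfly. They used this to simulate $N$-vertex butterflies on de Bruijn graphs with dilation $O(\log\log N)$. Schwabe \cite{Schwabe} (see also \cite{KLMRRS}) showed that each network emulates the other with constant slowdown, but his emulations duplicate computation and are not embeddings. For embeddings of de Bruijn graphs in butterflies, we know of no published bound better than the $O(\log N)$ given by the diameter.

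Bhatt, Chung, Hong, Leighton, Obreni\'c, Rosenberg and Schwabe \cite{BCHLORS} proved that every embedding of a planar graph in a butterfly has dilation $\Omega((\log\Sigma)/\Phi)$. Here $\Sigma$ is the least size of a balanced separator and $\Phi$ is the largest length of an interior face. This is sharp for meshes and X-trees. For de Bruijn hosts they recover their upper bounds, but obtain the lower bounds only in a weakened form.

\subsection{The optimal dilation of a de Bruijn graph in a butterfly}\label{ssec:intro-main}

Our main result is the following construction.

\begin{theorem}\label{thm:upper}
For every $\eps>0$ there is a constant $C$ such that, for all large $N=2^n$, the graph $B_n$ embeds with dilation at most $C\log^*N$ in a butterfly with at most $N^{1+\eps}$ vertices.
\end{theorem}

The iterated logarithm cannot be improved, even with an arbitrarily large host and a very large load.

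\begin{theorem}\label{thm:lower}
There is a constant $c>0$ such that, for all large $N=2^n$, every map of load at most $\sqrt N$ from $B_n$ to a butterfly has dilation at least $c\log^*N$.
\end{theorem}

\begin{corollary}\label{cor:theta}
The least dilation of an embedding of the $N$-vertex de Bruijn or shuffle-exchange graph in a butterfly, wrapped butterfly or cube-connected cycles graph is $\Theta(\log^*N)$.
\end{corollary}

We make two comments on these statements.
\begin{enumerate}
\item The host in Theorem \ref{thm:upper} is larger than $B_n$ by a factor of up to $N^\eps$. We do not know whether $O(N)$ vertices suffice; see Question \ref{qu:expansion}.
\item Both bounds come from the cost of breaking symmetry along a word, as in distributed colouring \cite{CV,Linial}. The upper bound uses Cole--Vishkin colour reduction to place markers, and the lower bound uses the Ramsey argument of Alon--Feldheim \cite{AF}. Most of the work lies in turning markers into an embedding, especially near periodic words, where there are no markers.
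\end{enumerate}

\subsection{Obstructions to embeddings in de Bruijn graphs}\label{ssec:intro-planar}

Theorem \ref{thm:upper} transfers lower bounds from butterfly hosts to de Bruijn hosts, but loses a factor depending on the size of the host. A direct argument avoids this loss, and does not need planarity. Call a connected graph \textbf{$\Phi$-simply connected} if it becomes simply connected on attaching a disc along each cycle of length at most $\Phi$. We write $\tw$ for treewidth.

\begin{theorem}\label{thm:planar}
Let $G$ be a finite $\Phi$-simply connected graph, where $\Phi\geq3$ is an integer. If $G$ admits a map of load $\mu$ and dilation $D$ to a de Bruijn graph, then
\[
 \tw(G)+1\leq \mu\, 2^{5D\Phi}.
\]
\end{theorem}

A connected plane graph with interior faces of length at most $\Phi$ is $\Phi$-simply connected, and has a balanced separator of size at most $\tw(G)+1$. So the bound $\Omega((\log\Sigma)/\Phi)$ of \cite{BCHLORS} holds in full for de Bruijn hosts.

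\begin{corollary}\label{cor:planar}
Among $\Phi$-simply connected graphs $G$ of bounded degree, with $\Phi$ fixed, the least dilation of an embedding of $G$ in a de Bruijn graph is $\Theta(\log(\tw(G)+1))$. It is $\Theta(\log N)$ for the $N$-vertex square mesh, and $\Theta(\log\log N)$ for the $N$-vertex X-tree.
\end{corollary}

\subsection{Plan of the paper}
In \S\ref{sec:markers} we divide a binary sequence into periodic runs and aperiodic stretches, and place markers in the latter. The embedding is built in \S\ref{sec:embedding}. Theorems \ref{thm:lower} and \ref{thm:planar} are proved in \S\ref{sec:obstructions}, which uses only Lemma \ref{lem:FW} from the earlier sections. The remaining statements are deduced in \S\ref{sec:concluding}, and \S\ref{sec:questions} contains two questions.

\section{Runs and markers}\label{sec:markers}

This section prepares the combinatorics on words needed for Theorem \ref{thm:upper}. All intervals are intervals of integers. We begin with a form of the theorem of Fine and Wilf.

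\begin{lemma}\label{lem:FW}
Two sequences in $\{0,1\}^\Z$ which have periods at most $q$ and agree on $2q$ consecutive positions are equal.
\end{lemma}
\begin{proof}
Let $p,p'\leq q$ be the periods. The common block has both periods and length at least $p+p'$, so it has period $g=\gcd(p,p')$ by \cite{FW}. It contains a full period of each sequence, so both sequences have period $g$, and hence coincide.
\end{proof}

In particular, a word of length at least $2q$ with a period at most $q$ has a unique extension to $\Z$ with a period at most $q$.

\subsection{Windows and runs}\label{ssec:runs}
Until the end of \S\ref{sec:embedding}, $n=2m+1$ is a large odd integer. Let $\ell$ be the largest power of two with
\begin{equation}\label{eq:ell}
 \ell\leq \frac{m}{100(\log^*n+C_0)},
\end{equation}
where $C_0\geq1$ is an absolute constant fixed in Lemma \ref{lem:markers}. Let $\rho\in[2\ell,3\ell)$ be congruent to $m$ modulo $\ell$.

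Let $\omega\in\{0,1\}^\Z$. The \textbf{window} at time $t\in\Z$ is $W_t=[t-m,t+m]$, and we view $x_t=\omega|_{W_t}$ as a vertex of $B_n$. Every edge of $B_n$ joins $x_t$ to $x_{t+1}$ for some $\omega$.

A quantity is \textbf{determined by $x_t$} if it is unchanged when $\omega$ is altered outside $W_t$. All our constructions commute with translations of $\Z$. So such a quantity, with times measured from $t$, is a function of the word $x_t$.

A \textbf{run} is a maximal interval $[a,b]$, possibly infinite, such that $b-a\geq2\rho$ and $\omega|_{[a,b]}$ has a period at most $\ell$. By Lemma \ref{lem:FW}, each run has a well-defined \textbf{periodic extension} to $\Z$, whose least period we denote by $p$, and distinct runs share fewer than $2\ell$ positions.

The \textbf{core} of the run is $[a+\rho,b-\rho]$. Distinct cores are at distance greater than $2\ell$. A time $t$ lies in a core if and only if $\omega|_{[t-\rho,t+\rho]}$ has a period at most $\ell$. All other times are called \textbf{aperiodic}.

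For $t$ in the core of $[a,b]$, put
\[
 i(t)=\max\{0,a-t+m\},\quad j(t)=\max\{0,t+m-b\},\quad w(t)=\max\{i(t),j(t)\}.
\]
Thus the window has $i(t)$ positions to the left of the run and $j(t)$ to the right. The function $i$ is non-increasing and $j$ is non-decreasing. We have $w\leq m-\rho$, with equality at the finite endpoints of the core.

\subsection{Markers}
The next lemma is a quantitative version of Krieger's marker lemma \cite{Krieger}. It is proved by the standard device of iterating colour reduction along a word, as in \cite{MSU}.

\begin{lemma}\label{lem:markers}
For a suitable absolute constant $C_0$, one can assign to each $\omega$ a set $A$ of aperiodic times, called \textbf{markers}, so that the assignment commutes with translations and:
\begin{itemize}
\item[(i)] distinct markers are at distance at least $\ell$;
\item[(ii)] every aperiodic time is within $2\ell$ of a marker;
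\item[(iii)] whether $t\in A$ depends only on the letters of $\omega$ within $m/10$ of $t$.
\end{itemize}
\end{lemma}
\begin{proof}
We use the algorithm of Cole and Vishkin \cite{CV}. Given a disjoint union of directed paths, properly coloured with at most $2^n$ colours, it selects a maximal independent set. The decision at a vertex depends only on the coloured neighbourhood of radius $\log^*n+c_0$, where $c_0$ is absolute. The rule is local, so the paths may be infinite.

Colour each aperiodic time $t$ by the word $\omega|_{[t-\rho,t+\rho]}$. If $t<t'\leq t+\ell$ had the same colour, then this word would have period $t'-t$. So aperiodic times within $\ell$ of each other have different colours.

Let $A_0$ be the set of aperiodic times. Suppose that the points of $A_e$ are at least $2^e$ apart, and that $2^{e+1}\leq\ell$. Join two points of $A_e$ if their distance is less than $2^{e+1}$. Only consecutive points are joined, so we obtain properly coloured paths, directed from left to right. Let $A_{e+1}$ be the maximal independent set selected by the algorithm. Its points are at least $2^{e+1}$ apart, and every point of $A_e$ is within $2^{e+1}$ of one of them.

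The set $A=A_{\log\ell}$ satisfies (i) and (ii). Summing over $e$, membership of $t$ in $A$ depends only on the letters within $2\ell(\log^*n+c_0+1)+\rho$ of $t$. With $C_0=c_0+3$, this is at most $m/10$ by \eqref{eq:ell}.
\end{proof}

\section{Embedding de Bruijn graphs in butterflies}\label{sec:embedding}

Our aim here is the following, from which Theorem \ref{thm:upper} is immediate.

\begin{proposition}\label{prop:main}
Let $0<\eps\leq1$. For all large odd $n$ there is an embedding of $B_n$ in some $\BF_d$, with $d\leq(1+\eps/2)n$ and dilation $O_\eps(\log^*n)$.
\end{proposition}

It helps to look first at a simplified situation. Think of a vertex of a butterfly as a tape with a head, and divide the tape into $\Lambda$ cells of $O(\log^*n)$ bits. At each step of time we may move the head by one cell and rewrite the cell under it.

Suppose $\omega$ has no runs. The markers then serve as a clock, which lets the head sweep back and forth over the tape. Fix a large multiple $P$ of $\Lambda$. At time $s$ the head records the letters in positions $s+m,\ s+m-P,\ s+m-2P,\ldots$, down to the middle of the window. It erases this record when it first returns to the same cell at a time at least $s+P$. Each residue class modulo $P$ is recorded once in every $P$ steps, so the tape always holds the right half of the window. The left half is handled by reversing time.

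Runs cause a real difficulty. Close to a periodic word such as $0^n$ the sweeps have to shrink, so the head might never return to a cell in which it has left a record. We prevent this in two ways. If the incoming letters merely continue the run, then nothing is recorded. Otherwise, the path of the head is symmetric about the midpoint of the run, and this brings it back while both ends of the run are still in the window.

There are four steps. We define the path of the head, then the records, then we bound the space they occupy, and finally we recover the window from the tape.

\medskip
\noindent\textbf{Notation.}
Let $M\geq16$ be a power of two, to be fixed in Step 2. Assume that $n$ is large enough that $\ell\geq M$, and put $\Lambda=\ell/M$. For an integer $\lambda\geq1$, let $\zeta_\lambda:\Z\to\Z$ be the $2\lambda$-periodic function whose values at $0,\ldots,2\lambda-1$ are
\[
 0,1,\ldots,\lambda-1,\lambda-1,\ldots,1,0.
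\]
For a run of period $p$, let $\hat p\leq\ell$ be the least power of two which is at least $\max\{p,M\}$. The periodic extension of the run has $p$ distinct subwords of length $p$. Let $Y$ be the residue class modulo $p$ of the positions at which the lexicographically least one begins.

\medskip
\noindent\textbf{Step 1: The path of the head.}
Put $\tilde\sigma(t)=\ell$ if $t$ is aperiodic, and $\tilde\sigma(t)=\min\{\ell,\max\{w(t),\hat p\}\}$ if $t$ is in a core. The function $\tilde\sigma$ is $1$-Lipschitz, since $w>\ell$ at the endpoints of cores. The \textbf{scale} $\sigma(t)$ is the largest power of two not exceeding $\tilde\sigma(t)$. Put $\lambda(t)=\sigma(t)/M$, so that $1\leq\lambda(t)\leq\Lambda$. Define $\delta(t)$ in three cases:
\begin{itemize}
\item[(a)] if $t$ is aperiodic, $\delta(t)$ is the distance from $t$ to the union of $A$ and the cores;
\item[(b)] if $t$ is in a core and $w(t)\geq\hat p$, then $\delta(t)=w(t)$;
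\item[(c)] if $t$ is in a core and $w(t)<\hat p$, then $\delta(t)=\min\{\dist(t,Y),\hat p-w(t)\}$.
\end{itemize}
The position of the \textbf{head} at time $t$ is
\[
 h(t)=\zeta_{\lambda(t)}(\delta(t))\in[0,\lambda(t)).
\]
A time $t$ in case (b) is \textbf{right-quiet} if $j(t)=0$, and \textbf{left-quiet} if $i(t)=0$. No other times are quiet. Finally, let
\[
 J_t=[t-\sigma(t)/4,\ t+\sigma(t)/4].
\]

\begin{lemma}\label{lem:head}
There is an absolute constant $C_1\geq1$ such that the following hold for all $\omega$ and $t$.
\begin{itemize}
\item[(i)] $|h(t+1)-h(t)|\leq1$.
\item[(ii)] $\sigma(t)/2\leq\sigma(s)\leq2\sigma(t)$ for all $s\in J_t$.
\item[(iii)] $J_t$ can be partitioned into at most $C_1$ intervals, on each of which $\lambda$ is constant and either $\lambda=1$ or $\delta$ is affine with slope $\pm1$.
\item[(iv)] The word $x_t$ determines $\sigma(s)$ and $h(s)$ for all $s\in J_t$. It also determines which $s\leq t$ in $J_t$ are right-quiet, and which $s\geq t$ in $J_t$ are left-quiet.
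\end{itemize}
\end{lemma}
\begin{proof}
(i) If two consecutive times have the same scale and fall in the same case, this holds because $\delta$ and $\zeta_\lambda$ are $1$-Lipschitz. Otherwise we check that both values of $h$ are at most $1$.

Between cases (a) and (b), the values of $\delta$ are $1$ and $m-\rho$, and the latter is a multiple of $2\Lambda$. Between (b) and (c), one value is $\hat p$, which is a multiple of $2\lambda$, and the other is at most $1$. If the scale changes from $\sigma=M\lambda$ to $\sigma/2$, or back, then both times are in case (b), and the values of $h$ are $\zeta_\lambda(\sigma)=0$ and $\zeta_{\lambda/2}(\sigma-1)=0$.

(ii) Since $\tilde\sigma$ is $1$-Lipschitz, $\frac34\sigma(t)\leq\tilde\sigma(s)<\frac94\sigma(t)$.

(iii) The interval $J_t$ has diameter at most $\ell/2$, so it meets at most one core and contains at most one marker. This deals with the aperiodic times.

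On a core, $w$ first has slope $-1$, is then constant, and then has slope $1$; the constant part has value $0$ or at most two points. By (ii), we can cut the part of $J_t$ in the core into boundedly many intervals on which $w$ is affine and the case and scale are fixed. This deals with case (b).

In case (c) with $\lambda>1$, the scale is $\hat p>M$. Then $p>\hat p/2\geq\sigma(t)/4$, so $J_t$ contains at most two points of $Y$. Where $w=0$ we have $\delta=\dist(\cdot,Y)$. Hence boundedly many further cuts suffice.

(iv) By Lemma \ref{lem:markers}, $x_t$ determines which times within $3\ell$ of $t$ are markers, and which lie in cores. So it determines $\sigma(s)$ and $\delta(s)$ for aperiodic $s\in J_t$.

Now let $s\in J_t$ be in a core. The word $x_t$ determines the periodic extension of the run, and hence $\hat p$ and $Y$. For $|s-t|\leq y\leq m-\rho$, we have $w(s)\leq y$ if and only if $\omega$ agrees with this extension on $[s-m+y,s+m-y]\subset W_t$. Thus $x_t$ determines $\max\{w(s),|s-t|\}$.

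We claim that it determines $\max\{w(s),\hat p/4\}$. This is clear if $\sigma(t)\leq\hat p$, as then $|s-t|\leq\hat p/4$. If instead $\sigma(t)\geq2\hat p$, then $\tilde\sigma(s)\geq\frac34\sigma(t)>\hat p$. So $w(s)\geq\tilde\sigma(s)>|s-t|$, and $w(s)$ itself is determined.

The scale of $s$, its case and the value $\delta(s)$ depend on $w(s)$ only through $\max\{w(s),\hat p/4\}$, because $\dist(s,Y)\leq\hat p/2$. So they are determined. Finally, $j(s)=0$ if and only if $\omega$ agrees with the extension on $[s,s+m]$, and this interval lies in $W_t$ when $s\leq t$. The argument for $i(s)$ is symmetric.
\end{proof}

\begin{lemma}\label{lem:sweep}
Let $J\subset J_t$ be an interval.
\begin{itemize}
\item[(i)] If $|J|\geq4C_1\lambda(t)$, then $h$ takes on $J$ every value in $[0,\min_J\lambda)$.
\item[(ii)] For every $c$ and every $\lambda_0>0$, at most $|J|/\lambda_0+2C_1$ times $s\in J$ satisfy $h(s)=c$ and $\lambda(s)\geq\lambda_0$.
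\end{itemize}
\end{lemma}
\begin{proof}
Intersect $J$ with the partition of Lemma \ref{lem:head}(iii), and consider a piece with $y$ points on which the constant value is $\lambda$. There $h$ takes each value at most $y/\lambda+2$ times, which gives (ii). If $y\geq2\lambda$, then $h$ takes every value in $[0,\lambda)$ on the piece. Under the hypothesis of (i), some piece has $y\geq4\lambda(t)\geq2\lambda$.
\end{proof}

\noindent\textbf{Step 2: The records.}
Fix an even integer $K\geq8C_1/\eps$, and then fix a power of two $M\geq16K$. Put $P(s)=K\lambda(s)$.

\begin{definition}\label{def:record}
Each time $s$ which is not right-quiet has a \textbf{forward record}, located in cell $h(s)$. It is \textbf{live} at time $t$ if $s\leq t$ and
\[
 h(u)\neq h(s)\quad\text{for all }u\in[s+P(s),t].
\]
The record contains:
\begin{itemize}
\item a \textbf{header}, giving $h(s)-h(s-1)$ and the residue of $\log\lambda(s)$ modulo $3$, and saying whether $s-1$ is right-quiet and whether $\lambda(s)=\Lambda$;
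\item the \textbf{short comb}, consisting of the letters $\omega(s+m-k\lambda(s))$ for $0\leq k\leq8M$;
\item if $\lambda(s)=\Lambda$, the \textbf{long comb}, consisting of the letters $\omega(s+m-kK\Lambda)$ for $0\leq k\leq m/K\Lambda$.
\end{itemize}
\end{definition}

All these letters have positions in $[s,s+m]$. The number $s$ is not part of the record.

\textbf{Backward records} are defined by exchanging left with right and past with future. Thus each $s$ which is not left-quiet has one, in cell $h(s)$. It is live at time $t$ if $t\leq s$ and $h(u)\neq h(s)$ for all $u\in[t,s-P(s)]$. Its header refers to $s+1$, and its combs run to the right from position $s-m$. The properties of $h$ that we use are symmetric under this exchange, so we give proofs only for forward records.

The next lemma shows that the head abandons no record.

\begin{lemma}\label{lem:live}
Suppose the forward record of $s$ is live at time $t$. Then $\lambda(s)\leq2\lambda(t)$, and one of the following holds:
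\begin{itemize}
\item[(I)] $s-1\in J_t$;
\item[(II)] $[s-1,t]$ lies in a core, $i(t)>0$, $j(t)>0$, and $t-s<2\ell$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $J=[s+P(s),s+2P(s)]$. This is contained in $J_s$, and has more than $4C_1\lambda(s)$ points.

Suppose first that $\lambda\geq\lambda(s)$ throughout $J$. By Lemma \ref{lem:sweep}(i) the head returns to $h(s)$ during $J$, so $t-s<2K\lambda(s)$. Then $t\in J_s$, whence $\lambda(s)\leq2\lambda(t)$. Thus $t-s+1\leq4K\lambda(t)\leq\sigma(t)/4$, which is (I).

Otherwise $\sigma(u)<\sigma(s)$ for some $u\in J$. Then $u$ is in the core of a run $[a,b]$, with $\hat p<\sigma(s)$ and $w(u)<\sigma(s)\leq\ell$. As $u-s\leq\ell/4$, and $w=m-\rho$ at the endpoints of the core, both $s$ and $s-1$ lie in this core, and $w(s)<2\ell$. Since $\sigma(s)>\hat p$, we have
\[
 w(s)\geq\sigma(s)>w(u)\geq j(u)\geq j(s).
\]
So $s$ is in case (b), and $w(s)=i(s)$. As $s$ has a forward record it is not right-quiet, so $j(s)>0$. In particular both $a$ and $b$ are finite.

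Consider the mirror time $s^*=a+b-s$. It lies in the same core, with
\[
 i(s^*)=j(s)>0,\qquad j(s^*)=i(s).
\]
Hence $w(s^*)=w(s)$ and $h(s^*)=h(s)$. Moreover $j(s^*)>j(u)$, so $s^*>u\geq s+P(s)$. Since the record is live at time $t$, we conclude that $s\leq t<s^*$.

Therefore $t$ is in the core, $i(t)\geq i(s^*)>0$, $j(t)\geq j(s)>0$, and $t-s<j(s^*)-j(s)<2\ell$. This is (II). Finally, $i(t)+j(t)=i(s)+j(s)$ gives $w(t)\geq\sigma(s)/2$, so $\sigma(t)\geq\sigma(s)/2$.
\end{proof}

\begin{lemma}\label{lem:determined}
The word $x_t$ determines which records are live at time $t$, together with their cells and contents.
\end{lemma}
\begin{proof}
Let $\omega'$ agree with $\omega$ on $W_t$, and suppose the forward record of $s$ is live at time $t$ for $\omega$. We claim that $\sigma$, $h$ and the right-quiet times are the same for $\omega$ and $\omega'$ on $[s-1,t]$.

In case (I) this is Lemma \ref{lem:head}(iv). In case (II), $W_t$ contains $[a-1,b+1]$, so $[a,b]$ is also a run of $\omega'$. On its core, all the data in question depend only on $a$, $b$ and the periodic extension.

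In both cases $[s,s+m]\subset W_t$. So $s$ has the same forward record for $\omega'$, in the same cell, and it is live at time $t$. Exchanging $\omega$ and $\omega'$ gives the converse.
\end{proof}

\noindent\textbf{Step 3: Writing the records on a tape.}
The \textbf{tape} at time $t$ has cells $0,\ldots,\Lambda-1$. Each cell holds two lists: its live forward records in increasing order of time, and its live backward records in decreasing order of time.

\begin{lemma}\label{lem:capacity}
Each list has at most $2K+2C_1$ records, of which at most $K+2C_1$ have a long comb.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:live} each list is finite. Let $s$ be the earliest time in a forward list. Since its record is live, every visit of the head to this cell in $[s,t]$ occurs in $J=[s,s+P(s))\subset J_s$. Lemma \ref{lem:sweep}(ii), with $\lambda_0=\lambda(s)/2$, gives the first bound. For the second, take $s$ earliest among the records with a long comb, and use $\lambda_0=\Lambda$.
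\end{proof}

We encode a list by giving its length, headers and short combs in $O_\eps(1)$ bits, followed by its long combs in order, padded with zeros. Each cell is then a binary word of a fixed length
\begin{equation}\label{eq:kappa}
 \kappa\leq\Big(1+\frac{2C_1}{K}\Big)\frac{2m}{\Lambda}+O_\eps(1).
\end{equation}
By the choice of $\ell$, we have $\kappa=O_\eps(\log^*n)$.

Call $t$ \textbf{deep} if $\sigma=\ell$ throughout $[t-K\Lambda,t+K\Lambda]$. The \textbf{tag} at time $t$ is a word of five bits. It says whether $t$ is deep, whether it is right-quiet and whether it is left-quiet, and it gives $\log\lambda(t)$ modulo $3$. The tag is determined by $x_t$. Indeed, if $\sigma(t)<\ell$ then $t$ is not deep, and otherwise $[t-K\Lambda,t+K\Lambda]\subset J_t$, so Lemma \ref{lem:head}(iv) applies.

Put $d=\Lambda\kappa+5$. Let $y_t\in\{0,1\}^d$ be the concatenation of the cells, with the tag inserted immediately before cell $h(t)$. By Lemmas \ref{lem:head} and \ref{lem:determined}, the formula
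\begin{equation}\label{eq:f}
 f(x_t)=(\kappa h(t),\,y_t)
\end{equation}
gives a well-defined map $f:VB_n\to V\BF_d$.

\begin{lemma}\label{lem:dilation}
The dilation of $f$ is at most $3(2\kappa+5)$.
\end{lemma}
\begin{proof}
From time $t$ to time $t+1$, a forward record can appear or disappear only in cell $h(t+1)$, and a backward record only in cell $h(t)$. Let $c$ be the smaller of these two numbers; the larger is at most $c+1$.

Put $\alpha=c\kappa$ and $\beta=\min\{d,(c+2)\kappa+5\}$. The words $y_t$ and $y_{t+1}$ agree outside the coordinates in $(\alpha,\beta]$, and both levels lie in $[\alpha,\beta]$. So we may join $f(x_t)$ to $f(x_{t+1})$ by moving to level $\alpha$, then to level $\beta$ while correcting the coordinates, and then to the required level. This takes at most $3(\beta-\alpha)$ steps.
\end{proof}

\noindent\textbf{Step 4: Recovering the window.}
We need to know that the forward and backward records are never missing together.

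\begin{lemma}\label{lem:quiet}
The interval $[t-P(t),t+P(t)]$ cannot contain both a right-quiet time and a left-quiet time.
\end{lemma}
\begin{proof}
Suppose that $s$ is right-quiet and $s'$ is left-quiet. They are within $\ell$ of each other, so lie in the same core. We have
\[
 i(s)=w(s)\geq\sigma(s)\geq\sigma(t)/2>2P(t)\geq|s-s'|.
\]
Thus $i(s')>0$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:injective}
The map $f$ is injective.
\end{lemma}
\begin{proof}
From $f(x_t)$ we read off $h(t)$, and hence the tag and the tape. We show how to reconstruct $x_t$. Write $\lambda=\lambda(t)$ and $\sigma=\sigma(t)$.

\emph{The scale.} By Lemma \ref{lem:quiet}, either every time in $(t-K\lambda/2,t]$ has a forward record, or every time in $[t,t+K\lambda/2)$ has a backward record. These records are live, since $P(s)\geq K\lambda/2$ on $J_t$. By Lemma \ref{lem:sweep}(i), every cell $c<\lambda/2$ therefore contains a record. By Lemma \ref{lem:live}, no cell $c\geq2\lambda$ does. So the last non-empty cell leaves at most three consecutive possibilities for $\log\lambda$, and the tag selects one.

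\emph{Reading the records.} Let $T=K\Lambda$ if $t$ is deep, and $T=2\lambda$ otherwise. In both cases $T\leq P(t)$, and every $s\in(t-T,t]$ satisfies $t-s<P(s)$. So the forward record of such an $s$ is live whenever it exists.

We read the forward records of $t,t-1,\ldots$ in turn, stopping on reaching $t-T$ or a right-quiet time. The tag says whether $t$ is right-quiet. Once the records of the times in $(s,t]$ have been read, we know $h(s)$ and whether $s$ is right-quiet. If it is not, its record is the last unread one in the forward list of cell $h(s)$. The header gives $\lambda(s)$, since $\lambda(s)\in\{\lambda/2,\lambda,2\lambda\}$, so we know the positions of all letters in the record. There are two outcomes.

\begin{itemize}
\item[(R1)] No time in $(t-T,t]$ is right-quiet. Given a position $z\leq t+m$, choose $s\in(t-T,t]$ with $s+m\equiv z$ modulo $T$. Then $s+m-z$ is a non-negative multiple of $T$. If $t$ is deep and $z\geq t$, then $\omega(z)$ is in the long comb of $s$. If $t$ is not deep and $z>t+m-4\sigma$, then $s+m-z$ is a multiple of $\lambda(s)$ less than $4M\lambda\leq8M\lambda(s)$, so $\omega(z)$ is in the short comb of $s$. Thus we recover $\omega$ on $[t,t+m]$ if $t$ is deep, and on the last $4\sigma$ positions of $W_t$ if not.
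\item[(R2)] We find the last right-quiet time $s_0\in(t-T,t]$. The first letters of the short combs give $\omega$ on $(s_0+m,t+m]$. Moreover, $s_0$ lies in the core of a run containing $[s_0-\rho,s_0+m]$.
\end{itemize}

Reading the backward records leads to symmetric outcomes (L1) and (L2). By Lemma \ref{lem:quiet}, (R2) and (L2) do not both occur. By symmetry we may assume that (L1) occurs.

\emph{The deep case.} We know $\omega$ on $[t-m,t]$, so under (R1) we are done. Under (R2), we know the more than $2\ell$ letters in $[s_0-\rho,s_0]$. By Lemma \ref{lem:FW} these determine the periodic extension of the run. This gives $\omega$ up to $s_0+m$, and the remaining letters have been read.

\emph{The other case.} Here $t$ lies in a core, with $p\leq\sigma$ and $w(t)<2\sigma$. If $\sigma<\ell$, this follows from the definition of $\sigma$. If $\sigma=\ell$, then some $u$ within $K\Lambda$ of $t$ lies in a core and has $w(u)<\ell$, and it follows again.

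The run therefore contains $[t-m+2\sigma,t+m-2\sigma]$. We know the first $4\sigma$ letters of the window, and the last $2\sigma$ of these lie in the run. By Lemma \ref{lem:FW} they determine its periodic extension, so we know $\omega$ on $[t-m,t+m-2\sigma]$. Under (R1), the remaining letters have been read. Under (R2), $s_0$ is in the same core as $t$, so the run extends to $s_0+m$, and the letters after that have been read.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
By Lemmas \ref{lem:dilation} and \ref{lem:injective}, the map \eqref{eq:f} is an embedding of dilation $O_\eps(\log^*n)$. We have $2C_1/K\leq\eps/4$, and $\Lambda=o(n)$ by \eqref{eq:ell}. So \eqref{eq:kappa} gives
\[
 d=\Lambda\kappa+5\leq(1+\eps/4)n+o(n).\qedhere
\]
\end{proof}

\section{Obstructions}\label{sec:obstructions}

We turn to the two lower bounds. The notation of \S\ref{ssec:runs} and \S\ref{sec:embedding} is no longer in force.

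\subsection{Maps to butterflies}
Colouring slabs of levels alternately divides a butterfly into small monochromatic pieces. We show that a de Bruijn graph has no such colouring at scales close to $n$. The averaging of Ramsey's theorem below is that of Alon and Feldheim \cite{AF}.

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $R(q)$ be the least $R$ such that every $2$-colouring of the $q$-element subsets of $\{1,\ldots,R\}$ has a homogeneous set of size $2q$. The bound of Erd\H{o}s and Rado \cite{ER} gives $\log^*R(q)=O(q)$. So for a small absolute $c'>0$ and large $n$, the integer $q=\lfloor c'\log^*n\rfloor$ satisfies $R:=R(q)\leq n$. Write $n=qr+e$ with $0\leq e<q\leq r$.

Let $f:VB_n\to V\BF_d$ have load at most $2^{n/2}$ and dilation $D\geq1$, and put $\Delta=3Dr$. Colour $x\in VB_n$ by the parity of $\lfloor l/\Delta\rfloor$, where $l$ is the level of $f(x)$.

Let $Z_1,\ldots,Z_R$ be independent uniform words of length $r$. Give the set $\{a_1<\cdots<a_q\}$ the colour of the vertex $Z_{a_1}\cdots Z_{a_q}0^e$. Some set of size $2q$ is always homogeneous, and all such sets are homogeneous with the same probability. So with probability at least $R^{-2q}$, the vertices
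\[
 X_k=Z_{k+1}\cdots Z_{k+q}0^e,\qquad 0\leq k\leq q,
\]
all have the same colour.

We can pass from $X_k$ to $X_{k+1}$ by $e$ backward steps followed by $e+r$ forward steps, so $f(X_k)$ and $f(X_{k+1})$ are within $\Delta$ of each other. If all the colours agree, it follows that $u=\lfloor l/\Delta\rfloor$ is the same for all the $f(X_k)$. The paths joining consecutive images then change only coordinates in $((u-1)\Delta,(u+2)\Delta]$. So $f(X_q)$ lies in a set of at most $\Delta2^{3\Delta}\leq2^{4\Delta}$ vertices which depends only on $X_0$.

Now $X_q$ is independent of $X_0$, and is uniformly distributed on $2^{qr}$ words. Hence
\[
 R^{-2q}\leq 2^{n/2}\,2^{4\Delta}\,2^{-qr}.
\]
For large $n$ this gives $12Dr\geq n/2-q-2q\log n\geq n/4$. Therefore $D\geq q/48$.
\end{proof}

\subsection{Maps to de Bruijn graphs}
We project a de Bruijn graph, with small fibres, to a graph in which all short loops become null-homotopic. A $\Phi$-simply connected graph then lifts to a tree. Coarse simple connectivity is exploited in a similar way for lamplighter groups by Genevois and Tessera \cite{GT}; the additional point here is to deal with short periodic orbits.

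\begin{lemma}\label{lem:projection}
Let $r\geq1$ and $n>4r$. There are a connected multigraph $\Gamma$ and a map $\pi:B_n\to\Gamma$, sending vertices to vertices and edges to edges or vertices, such that:
\begin{itemize}
\item[(i)] at most $r4^r$ vertices map to any given vertex;
\item[(ii)] every closed walk of length at most $r$ has null-homotopic image.
\end{itemize}
\end{lemma}
\begin{proof}
Put $k=n-2r>2r$. Deleting the first $r$ and last $r$ letters of each word gives a morphism of directed multigraphs $B_n\to B_k$, which is $4^r$-to-one on vertices.

Let $E$ be the subgraph of $B_k$ formed by the edges whose words, of length $k+1$, have a period at most $r$. By Lemma \ref{lem:FW}, each vertex of $E$ has exactly one incoming and one outgoing edge in $E$. So $E$ is a disjoint union of directed cycles of length at most $r$. Let $\Gamma$ be obtained from $B_k$ by collapsing each of these cycles to a point, and let $\pi$ be the composite map. Then (i) holds.

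For (ii), consider a closed walk of length $\nu\leq r$ starting at $x=x_1\cdots x_n$. Let $s_a$ be the number of forward steps minus the number of backward steps among the first $a$ steps. For $|s|\leq r$ put
\[
 \theta(s)=x_{r+1+s}\cdots x_{n-r+s}.
\]
The words $\theta(-r),\ldots,\theta(r)$ are the successive vertices of a directed walk $\theta$ in $B_k$.

No letter moves by more than $r$ places during the closed walk. So a letter occupying one of the central $k$ places at some moment has been present from the start. Hence, after $a$ steps, the projection of the walk to $B_k$ is at $\theta(s_a)$, and it moves along the edges of $\theta$. It is therefore homotopic, relative to its endpoints, to the part of $\theta$ between $0$ and $s_\nu$.

If $s_\nu=0$ we are done. Otherwise, the equality $\theta(0)=\theta(s_\nu)$ says that the word spelled by this part of $\theta$ has period $|s_\nu|\leq r$. All its edges then lie in $E$, so it is collapsed in $\Gamma$.
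\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:planar}]
Let $f:VG\to VB_n$ be the given map. If $D=0$ then $|VG|\leq\mu$, so assume $D\geq1$ and put $r=D\Phi$. If $n\leq4r$, then $\tw(G)+1\leq|VG|\leq\mu2^{4r}$. Otherwise take $\pi:B_n\to\Gamma$ from Lemma \ref{lem:projection}.

Extend $f$ by sending each edge to a path of length at most $D$. A cycle of length at most $\Phi$ is sent to a closed walk of length at most $r$. So $\pi\circ f$ is trivial on the fundamental group of $G$, and lifts to a map from $G$ to the universal cover $\mathcal T$ of $\Gamma$, which is a tree.

For $v\in VG$, let $\mathcal T_v$ be the image under this lift of $v$ and the edges at $v$. It is a subtree, and $\mathcal T_u$ meets $\mathcal T_v$ whenever $uv$ is an edge. Thus the sets $\{v:\tau\in\mathcal T_v\}$, indexed by the vertices $\tau$ of $\mathcal T$, form a tree-decomposition of $G$.

If $\tau\in\mathcal T_v$, then $f(v)$ is within $D$ of a vertex in the $\pi$-fibre over the image of $\tau$ in $\Gamma$. A ball of radius $D$ in $B_n$ has at most $2\cdot4^D$ vertices. So each set of the decomposition has size at most
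\[
 \mu\cdot r4^r\cdot2\cdot4^D\leq\mu2^{5r}.\qedhere
\]
\end{proof}

\section{Concluding steps}\label{sec:concluding}

It remains to deduce Theorem \ref{thm:upper} and the two corollaries.

\begin{proof}[Proof of Theorem \ref{thm:upper}]
We may assume $\eps\leq1$. For odd $n$, apply Proposition \ref{prop:main}. For even $n$, first apply the embedding $x\mapsto x0$ of $B_n$ in $B_{n+1}$. It has dilation at most $3$, since one backward step and two forward steps lead from $x_1\cdots x_n0$ to $x_2\cdots x_{n+1}0$. In both cases $d\leq(1+\eps/2)(n+1)$, so the host has $(d+1)2^d\leq N^{1+\eps}$ vertices when $n$ is large.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:theta}]
Combine Theorems \ref{thm:upper} and \ref{thm:lower} with the bounded dilation embeddings between the variants recalled in \S\ref{ssec:background}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:planar}]
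The general lower bound is Theorem \ref{thm:planar}. The upper bound is standard, and we recall the argument.

Let $G$ have treewidth $k\geq1$ and bounded degree. By Ding and Oporowski \cite{DO}, its vertices can be partitioned into non-empty sets of size $O(k)$, indexed by a tree, so that each edge lies within one set or joins adjacent sets. As $G$ is connected and has bounded degree, this tree has degree $O(k)$. Root it, and replace each node by a complete binary tree of height $\log k+O(1)$. Place the corresponding vertices of $G$ on distinct leaves, and attach the trees of the children to distinct leaves. This embeds $G$ in a binary tree with dilation $O(\log(k+1))$. Every finite binary tree is a subgraph of a de Bruijn graph, via the words $0\cdots01u$.

The $k\times k$ mesh is $4$-simply connected and has treewidth $k$. The X-tree of height $H$ is the complete binary tree with consecutive vertices on each level joined. It is planar with interior faces of length at most $4$, and has treewidth $O(H)$. Its lower half contains an $\lfloor H/2\rfloor\times\lfloor H/2\rfloor$ grid minor, with levels as rows and leftmost descending paths as columns. So its treewidth is $\Theta(H)=\Theta(\log N)$.
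\end{proof}

\section{Questions}\label{sec:questions}

Theorem \ref{thm:lower} holds for hosts of every size, but our construction stores some letters more than once and spends a few bits per cell on headers.

\begin{question}\label{qu:expansion}
Does the $N$-vertex de Bruijn graph embed with dilation $O(\log^*N)$ in a butterfly with $O(N)$ vertices?
\end{question}

By Corollary \ref{cor:planar} and its proof, a bounded degree, $\Phi$-simply connected graph embeds in de Bruijn graphs no better than in binary trees. On the other hand, the de Bruijn graphs themselves distinguish between de Bruijn hosts and butterfly hosts.

\begin{question}
Which families of bounded degree graphs embed with bounded dilation in de Bruijn graphs, but not in butterflies?
\end{question}

\begin{thebibliography}{99}

\bibitem{AF} N. Alon and O. N. Feldheim. A note on general sliding window processes. \emph{Electron. Commun. Probab.} 19 (2014). arXiv:1402.1975.

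\bibitem{ABR} F. Annexstein, M. Baumslag and A. L. Rosenberg. Group action graphs and parallel architectures. \emph{SIAM J. Comput.} 19 (1990), 544--569.

\bibitem{BST} I. Benjamini, O. Schramm and \'A. Tim\'ar. On the separation profile of infinite graphs. \emph{Groups Geom. Dyn.} 6 (2012), 639--658.

\bibitem{BCHLORS} S. N. Bhatt, F. R. K. Chung, J.-W. Hong, F. T. Leighton, B. Obreni\'c, A. L. Rosenberg and E. J. Schwabe. Optimal emulations by butterfly-like networks. \emph{J. ACM} 43 (1996), 293--330.

\bibitem{CV} R. Cole and U. Vishkin. Deterministic coin tossing with applications to optimal parallel list ranking. \emph{Inform. and Control} 70 (1986), 32--53.

\bibitem{DO} G. Ding and B. Oporowski. Some results on tree decomposition of graphs. \emph{J. Graph Theory} 20 (1995), 481--499.

\bibitem{ER} P. Erd\H{o}s and R. Rado. Combinatorial theorems on classifications of subsets of a given set. \emph{Proc. London Math. Soc.} (3) 2 (1952), 417--439.

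\bibitem{FW} N. J. Fine and H. S. Wilf. Uniqueness theorems for periodic functions. \emph{Proc. Amer. Math. Soc.} 16 (1965), 109--114.

\bibitem{GT} A. Genevois and R. Tessera. Asymptotic geometry of lamplighters over one-ended groups. \emph{Invent. Math.} 238 (2024), 1--67.

\bibitem{GLN} R. Grigorchuk, P.-H. Leemann and T. Nagnibeda. Lamplighter groups, de Bruijn graphs, spider-web graphs and their spectra. \emph{J. Phys. A} 49 (2016), 205004.

\bibitem{KLMRRS} R. R. Koch, F. T. Leighton, B. M. Maggs, S. B. Rao, A. L. Rosenberg and E. J. Schwabe. Work-preserving emulations of fixed-connection networks. \emph{J. ACM} 44 (1997), 104--147.

\bibitem{Krieger} W. Krieger. On the subsystems of topological Markov chains. \emph{Ergodic Theory Dynam. Systems} 2 (1982), 195--202.

\bibitem{Leighton} F. T. Leighton. \emph{Introduction to Parallel Algorithms and Architectures: Arrays, Trees, Hypercubes}. Morgan Kaufmann, 1992.

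\bibitem{Linial} N. Linial. Locality in distributed graph algorithms. \emph{SIAM J. Comput.} 21 (1992), 193--201.

\bibitem{MSU} K. Mehlhorn, R. Sundar and C. Uhrig. Maintaining dynamic sequences under equality tests in polylogarithmic time. \emph{Algorithmica} 17 (1997), 183--198.

\bibitem{Schwabe} E. J. Schwabe. On the computational equivalence of hypercube-derived networks. In \emph{Proc. 2nd ACM Symposium on Parallel Algorithms and Architectures} (1990), 388--397.

\end{thebibliography}

\end{document}
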